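\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\SSb}{\mathbb{S}}
\newcommand{\U}{{\rm U}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\End}{{\rm End}\,}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\sh}{{\rm sh}}
\newcommand{\cR}{\check{R}}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\bra}[1]{\langle #1|}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{\Large\bf A short proof of the eigenvalue theorem\\ for the $q$-immanants}
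\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jing, Liu and Molev proved that their $q$-immanant polynomials are central in
$\U_q(\gl_n)$, depend only on a Young diagram, and have factorial Schur polynomials
as Harish-Chandra images. We give a short proof of all three statements from the
constant $RLL$ relations and the seminormal form of the Hecke algebra.
All $q$-immanants of a given degree come from one matrix commuting with the Hecke
algebra. On the highest vector, the block diagonal part of this matrix has explicit
eigenvectors labelled by semistandard tableaux. Their eigenvalues give the summands
of the factorial Schur polynomial.
\end{abstract}

\section{Introduction}

Okounkov's {\em quantum immanants}~\cite{o} make up a linear basis of the center of
$\U(\gl_n)$ whose eigenvalues in highest weight modules are the shifted Schur
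polynomials of~\cite{oo}. Their counterparts for $\U_q(\gl_n)$ are the
{\em $q$-immanant polynomials} $\SSb_{\Uc}(z)$, which Jing, Liu and Molev~\cite{jlm}
attached to standard tableaux $\Uc$. The main theorem of that paper
\cite[Thm~3.2]{jlm} says that $\SSb_{\Uc}(z)$ is central, that it depends only on the
shape of $\Uc$, and that its eigenvalues are given by a factorial Schur polynomial.

The proof in \cite{jlm} adapts the arguments developed in \cite{jlm:qs} for quantum
Sugawara operators. It imports the fusion relations of the $q$-Yangian and
intertwining relations with spectral parameters, and it finds the eigenvalue by the
Hecke algebra character calculation of \cite[Sec.~4]{jlm:qs}.
The Sugawara operators were extended to the super case by Jing, Liu and
Zhang~\cite{jlz:qs}. The $q$-immanants were extended by Li, Liu and Zhang~\cite{llz},
who also obtain the eigenvalues by the character method.

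The purpose of this note is to prove the theorem in full (Theorem~\ref{thm:main} below)
without fusion, spectral $R$-matrices or Hecke algebra characters.
We replace the tableau contents in the definition of $\SSb_{\Uc}(z)$ by Jucys--Murphy
elements. This gives a single matrix $\Phi$, and a calculation with two adjacent factors
shows that $\Phi$ commutes with the Hecke algebra. Independence of $\Uc$ is then immediate.
To get the eigenvalue, we diagonalize the matrix whose trace is wanted.
Triangularity of the generator matrices determines its rows with weakly increasing
indices, and the Hecke algebra turns these rows into a basis of eigenvectors, one for each
semistandard tableau. Besides standard properties of the $R$-matrix, we use only the
seminormal form and two classical facts about tableaux, all stated in Sec.~\ref{sec:nd}.

Several ingredients come from earlier work. At $z=(q-q^{-1})^{-1}$ the matrix $\Phi$ is the
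left hand side of Zaitsev's universal Capelli identity~\cite{z}; see also~\cite{gsz}.
Its commutation with the Hecke algebra is equivalent to \cite[Lemma~3.5]{jlm}, and our
direct proof is modelled on the affine Hecke algebra (Remark~\ref{rem:aff}).
Centrality is proved by the usual quantum trace argument \cite{d,r,rtf};
cf.\ \cite[Lemma~5.4]{llz}. Weakly increasing multi-indices are used in
\cite[Sec.~4]{jlm:qs}, with a classical prototype in~\cite{o}.
Lemma~\ref{lem:basis} is a form of Young's rule, and its vectors are of
Gelfand--Tsetlin type; cf.~\cite{jlz:lc}. Our contribution is the observation that
they are eigenvectors, together with the short route to the theorem which results.

\section{Notation and definitions}
\label{sec:nd}

Our conventions agree with \cite{jlm}. Fix $q\in\CC^{\times}$ which is not a root of
unity and put $\ka=q-q^{-1}$. In terms of the matrix units $e_{ab}\in\End\CC^n$, set
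\[
R=q\sum_{a}e_{aa}\ot e_{aa}+\sum_{a\ne b}e_{aa}\ot e_{bb}+\ka\sum_{a<b}e_{ab}\ot e_{ba},
\qquad P=\sum_{a,b}e_{ab}\ot e_{ba},
\]
and $\cR=PR$. Subscripts show the tensor factors in which a matrix acts, and
$\cR_k=\cR_{k\,k+1}$. The $\cR_k$ obey the braid relations, and $\cR-\cR^{-1}=\ka$.

The algebra $\U_q(\gl_n)$ has as generators the entries of an upper triangular matrix
$L^+=[l^+_{ab}]$ and a lower triangular matrix $L^-=[l^-_{ab}]$. The relations are
$l^+_{aa}l^-_{aa}=l^-_{aa}l^+_{aa}=1$ and
\begin{equation}\label{rll}
\cR\,L^{\pm}_1L^{\pm}_2=L^{\pm}_1L^{\pm}_2\,\cR,\qquad
\cR\,L^{+}_1L^{-}_2=L^{-}_1L^{+}_2\,\cR.
\end{equation}
We write $L=L^+(L^-)^{-1}$. For $\la\in\mathbb{Z}^n$, the irreducible module $L_q(\la)$
is generated by a vector $\xi\ne0$ with $l^-_{ab}\,\xi=0$ for $a>b$ and
$l^+_{aa}\,\xi=q^{\la_a}\xi$ for all $a$.

Let $D=\diag[d_1,\dots,d_n]$ with $d_a=q^{-2a+2}$, and let $\tr_q X=\tr\,DX$.
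For $R^{\pm}=P\cR^{\pm1}$ we have the well-known invariance property
\begin{equation}\label{inv}
\tr_{q\,(1)}\,(R^{\pm}_{01})^{-1}X_1\,R^{\pm}_{01}=(\tr_q X)\cdot 1 .
\end{equation}
To check it, take $X=e_{ab}$. If $a=b$, both sides equal $d_a$. If $a\neq b$, the left
hand side either vanishes term by term or equals
$\ka\,(q^{-1}d_r-q\,d_s-\ka\sum_{r<p<s}d_p)\,e_{ab}$, where $r=\min(a,b)$ and $s=\max(a,b)$.
This is zero because $\ka\,d_p=q\,(d_p-d_{p+1})$ and $q^{-1}d_r=q\,d_{r+1}$.

The {\em content} of the box $\al=(r,s)$ of a Young diagram is $c(\al)=s-r$.
For a standard tableau $\Vc$, let $c_k(\Vc)$ be the content of the box containing $k$,
and let $\si_k\Vc$ be the result of swapping $k$ and $k+1$. We call $k$ a {\em descent}
of $\Vc$ if $k+1$ lies in a lower row than $k$; in this case $c_{k+1}(\Vc)<c_k(\Vc)$.
Semistandard tableaux will always have entries in $\{1,\dots,n\}$.
A multi-index $i=(i_1,\dots,i_m)\in\{1,\dots,n\}^m$ is {\em sorted} if
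$i_1\leqslant\dots\leqslant i_m$. We need two classical facts
\cite[Secs~7.12, 7.19]{s}.
\begin{itemize}
\item[(a)] {\em Standardization.} Semistandard tableaux $\Tc$ of shape $\mu\vdash m$
correspond bijectively to pairs $(i,\Vc)$, where $\Vc$ is standard of shape $\mu$,
and $i$ is sorted with $i_k<i_{k+1}$ for every descent $k$ of $\Vc$.
The tableau $\Tc$ is obtained from $\Vc$ by replacing each $k$ with $i_k$.
\item[(b)] {\em Robinson--Schensted.} There are exactly $n^m$ pairs consisting of a
semistandard and a standard tableau of the same shape with $m$ boxes.
\end{itemize}

The operators $\cR_1,\dots,\cR_{m-1}$ generate the image $\Hc$ of the Hecke algebra in
$(\End\CC^n)^{\ot m}$. The {\em Jucys--Murphy elements} $Y_1=1$ and
$Y_{k+1}=\cR_kY_k\cR_k$ commute pairwise. The operator $\cR_k$ commutes with $Y_l$ for
$l\ne k,k+1$ and with $Y_kY_{k+1}$.

We use the seminormal form \cite{dj,h} as follows. The algebra $\Hc$ is spanned by the
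images $\Ec_{\Vc\Uc}$ of matrix units, where $\Vc$ and $\Uc$ are standard tableaux of
the same shape with $m$ boxes. They satisfy
$\Ec_{\Vc\Uc}\,\Ec_{\Uc'\Vc'}=\delta_{\Uc\Uc'}\,\Ec_{\Vc\Vc'}$, and the idempotents
$\Ec_{\Uc}=\Ec_{\Uc\Uc}$ add up to $1$. Moreover,
\begin{equation}\label{semi}
Y_k\,\Ec_{\Vc\Uc}=q^{2c_k(\Vc)}\,\Ec_{\Vc\Uc},\qquad
\cR_k\,\Ec_{\Vc\Uc}=\frac{\ka}{1-q^{-2d}}\,\Ec_{\Vc\Uc}+\beta\,\Ec_{\si_k\Vc,\,\Uc}.
\end{equation}
Here $d=c_{k+1}(\Vc)-c_k(\Vc)$, the value of the scalar $\beta$ will not matter, and the
last term is absent if $\si_k\Vc$ is not standard.

Finally, $\Hc$ acts from the right on the space $W$ of row vectors dual to
$(\CC^n)^{\ot m}$. On its standard basis $\bra{i}=\bra{i_1,\dots,i_m}$ we have
\begin{equation}\label{row}
\bra{i}\,\cR_k=
\begin{cases}
q\,\bra{i}&\text{if}\quad i_k=i_{k+1},\\
\bra{\dots,i_{k+1},i_k,\dots}&\text{if}\quad i_k<i_{k+1}.
\end{cases}
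\end{equation}
All elements of $\Hc$ are {\em block diagonal}: the $(i,j)$ entry vanishes unless $j$ is
a rearrangement of $i$. In particular, they commute with $D_1\dots D_m$.

\section{The $q$-immanants and their eigenvalues}

For a standard tableau $\Uc$ with $m$ boxes put
\[
L_{\Uc}(z)=(L^+_1+zq^{-2c_1(\Uc)}L^-_1)\dots(L^+_m+zq^{-2c_m(\Uc)}L^-_m)\,
(L^-_m)^{-1}\dots(L^-_1)^{-1}.
\]
The {\em $q$-immanant polynomial} of \cite{jlm} is
\[
\SSb_{\Uc}(z)=\tr_{1,\dots,m}\,L_{\Uc}(z)\,D_1\dots D_m\,\Ec_{\Uc}.
\]
All our assertions are polynomial in $z$, so we may treat $z$ as a complex number.
Set $G_0=1$ and $G_k=L^-_1\dots L^-_k$, and define
\[
L_{\ol k}=G_{k-1}L^+_k\,G_k^{-1},\qquad
\Phi=(L_{\ol 1}+zY_1^{-1})\dots(L_{\ol m}+zY_m^{-1}).
\]
By \eqref{rll}, $\cR_k$ commutes with $G_l$ for $l\ne k$. Hence it commutes with
$L_{\ol l}$ for $l\ne k,k+1$, while
\begin{equation}\label{shift}
\cR_kL_{\ol k}=G_{k-1}\cR_k\,L^+_kL^-_{k+1}G_{k+1}^{-1}
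=G_{k-1}L^-_kL^+_{k+1}G_{k+1}^{-1}\,\cR_k=L_{\ol{k+1}}\,\cR_k.
\end{equation}
Since $L_{\ol 1}=L_1$, the $L_{\ol k}$ are the matrices denoted in the same way
in \cite{jlm}.

\begin{prop}\label{prop:phi}
The matrix $\Phi$ commutes with $\Hc$, and $\Phi\,\Ec_{\Uc}=L_{\Uc}(z)\,\Ec_{\Uc}$ for every
standard tableau $\Uc$ with $m$ boxes. In particular,
$\SSb_{\Uc}(z)=\tr_{q\,(1,\dots,m)}\,\Phi\,\Ec_{\Uc}$.
\end{prop}

\begin{proof}
The element $Y_k$ involves only $\cR_1,\dots,\cR_{k-1}$, so it commutes with all factors of
$\Phi$ after the $k$-th. By \eqref{semi}, we may therefore replace each $Y_k^{-1}$ in
$\Phi\,\Ec_{\Uc}$ with $q^{-2c_k(\Uc)}$. The resulting product telescopes to
$L_{\Uc}(z)\,\Ec_{\Uc}$, because $L_{\ol k}+t=G_{k-1}(L^+_k+tL^-_k)\,G_k^{-1}$ for any
scalar $t$.

Next, $\cR_k$ commutes with each factor of $\Phi$ other than the $k$-th and the $(k+1)$-st.
By \eqref{shift}, the product of these two is
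\[
G_{k-1}L^+_kL^+_{k+1}G_{k+1}^{-1}+z\,(\cR_kC+C\cR_k^{-1})+z^2\,Y_k^{-1}Y_{k+1}^{-1},
\qquad C=L_{\ol k}\,\cR_k^{-1}Y_k^{-1}.
\]
The first and last terms commute with $\cR_k$. So does the middle one, since
\[
[\cR_k,\,\cR_kC+C\cR_k^{-1}]=(\cR_k^2-1)\,C-\cR_kC\,(\cR_k-\cR_k^{-1})
=\ka\,\cR_kC-\ka\,\cR_kC=0.\qedhere
\]
\end{proof}

The {\em factorial Schur polynomial} \cite{gg,m} with parameters $a=(a_1,a_2,\dots)$ is
the sum over semistandard tableaux
\[
s_{\mu}(x_1,\dots,x_n\,|\,a)=\sum_{\sh(\Tc)=\mu}\ \prod_{\al\in\mu}
\big(x_{\Tc(\al)}+a_{\Tc(\al)+c(\al)}\big).
\]

\begin{thm}[{\cite[Thm~3.2]{jlm}}]\label{thm:main}
Let $\Uc$ be a standard tableau of shape $\mu\vdash m$.
\begin{enumerate}
\item The coefficients of $\SSb_{\Uc}(z)$ are central in $\U_q(\gl_n)$.
\item The polynomial $\SSb_{\Uc}(z)$ depends only on $\mu$.
\item It acts in $L_q(\la)$ as the scalar $s_{\mu}(q^{2\ell_1},\dots,q^{2\ell_n}\,|\,a)$,
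where $\ell_r=\la_r-r+1$ and $a=(z,zq^{-2},zq^{-4},\dots)$.
\end{enumerate}
\end{thm}

\begin{proof}
{\em Part 1.} Add a tensor factor labelled $0$. Relations \eqref{rll} say that
\[
R^{\pm}_{01}L^{\pm}_0\,L^{\epsilon}_1=L^{\epsilon}_1\,L^{\pm}_0R^{\pm}_{01}
\qquad\text{for both}\quad \epsilon\in\{+,-\}.
\]
Hence $R^{\pm}_{01}L^{\pm}_0$ commutes with $L_1=L^+_1(L^-_1)^{-1}$. By the braid relation,
$R^{\pm}_{0\,k+1}R^{\pm}_{0k}$ commutes with $\cR_k$. Thus
$R^{\pm}_{0m}\dots R^{\pm}_{01}L^{\pm}_0$ commutes with $L_1$ and with $\Hc$, and so, by
\eqref{shift}, with $A=\Phi\,\Ec_{\Uc}$. That is,
\[
L^{\pm}_0A=(R^{\pm}_{01})^{-1}\dots(R^{\pm}_{0m})^{-1}A\,R^{\pm}_{0m}\dots R^{\pm}_{01}\,L^{\pm}_0.
\]
Take the $q$-traces over the factors $m,m-1,\dots,1$ in this order. By \eqref{inv}, each
trace removes one pair of $R$-matrices, and we are left with
$L^{\pm}_0\,\SSb_{\Uc}(z)=\SSb_{\Uc}(z)\,L^{\pm}_0$.

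\medskip
{\em Part 2.} Let $\Vc$ be another standard tableau of shape $\mu$. The numerical matrix
$\Ec_{\Uc\Vc}$ commutes with $\Phi$ and with $D_1\dots D_m$, so
\[
\SSb_{\Uc}(z)=\tr_{q\,(1,\dots,m)}\,\Phi\,\Ec_{\Uc\Vc}\,\Ec_{\Vc\Uc}
=\tr_{q\,(1,\dots,m)}\,\Phi\,\Ec_{\Vc\Uc}\,\Ec_{\Uc\Vc}=\SSb_{\Vc}(z).
\]

\medskip
{\em Part 3.} For a semistandard tableau $\Tc$ of shape $\mu$, take the pair $(i,\Vc)$
given by (a) and set $w_{\Tc}=\bra{i}\,\Ec_{\Vc\Uc}$.

\begin{lem}\label{lem:basis}
The vectors $w_{\Tc}$ form a basis of $W\Ec_{\Uc}$.
\end{lem}

\begin{proof}
By \eqref{row}, the vectors $\bra{i}$ with sorted $i$ generate $W$ under $\Hc$. Hence
$W\Ec_{\Uc}$ is spanned by the vectors $\bra{i}\,\Ec_{\Vc\Uc}$ with $i$ sorted and $\Vc$
standard of shape $\mu$. If $(i,\Vc)$ is not one of the pairs in (a), then $i_k=i_{k+1}$
for some descent $k$ of $\Vc$. Now \eqref{semi} and \eqref{row} give
\[
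\Big(q-\frac{\ka}{1-q^{-2d}}\Big)\,\bra{i}\,\Ec_{\Vc\Uc}=\beta\,\bra{i}\,\Ec_{\si_k\Vc,\,\Uc}.
\]
The scalar on the left vanishes only for $d=1$, whereas $d<0$. So
$\bra{i}\,\Ec_{\Vc\Uc}$ is zero or a multiple of $\bra{i}\,\Ec_{\si_k\Vc,\,\Uc}$.
Passing from $\Vc$ to $\si_k\Vc$ lowers the sum of (entry)$\times$(row number) over all boxes,
so this reduction terminates. Therefore the $w_{\Tc}$ span $W\Ec_{\Uc}$.

Letting $\Uc$ run over all standard tableaux with $m$ boxes, we get a spanning family of
$W=\bigoplus_{\Uc}W\Ec_{\Uc}$. By (b) it has $n^m=\dim W$ members, so it is a basis.
\end{proof}

For a matrix $X$ over $\U_q(\gl_n)$ indexed by multi-indices, let $[X]$ be its block diagonal
part: we keep $X_{ij}$ if $j$ is a rearrangement of $i$ and put zero elsewhere.
This operation preserves the trace and commutes with left and right multiplication by $\Hc$.
We write $X\xi$ for the matrix with the entries $X_{ij}\,\xi$.

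\begin{lem}\label{lem:row}
If $i$ is sorted and $\Vc$ is standard, then
\[
\bra{i}\,[L_{\Vc}(z)]\,\xi=\prod_{k=1}^m\big(q^{2\la_{i_k}}+zq^{-2c_k(\Vc)}\big)\,\bra{i}\,\xi.
\]
\end{lem}

\begin{proof}
Put $t_k=zq^{-2c_k(\Vc)}$. Since $L^-\xi=\diag[q^{-\la_1},\dots,q^{-\la_n}]\,\xi$, we have
$(L^-)^{-1}\xi=\diag[q^{\la_1},\dots,q^{\la_n}]\,\xi$. So the $(i,j)$ entry of
$L_{\Vc}(z)\,\xi$ is
\[
q^{\la_{j_1}+\dots+\la_{j_m}}\,(l^+_{i_1j_1}+t_1\,l^-_{i_1j_1})\dots
(l^+_{i_mj_m}+t_m\,l^-_{i_mj_m})\,\xi.
\]
For $j=i$ this is the stated product times $\xi$. For any other rearrangement $j$ of $i$,
take the largest $k$ with $j_k\ne i_k$. Then $j_k<i_k$ because $i$ is sorted. The factors
after the $k$-th multiply $\xi$ by scalars, and the $k$-th annihilates it.
\end{proof}

By Proposition~\ref{prop:phi} and Lemma~\ref{lem:row},
\[
w_{\Tc}\,[\Phi]\,\xi=\bra{i}\,[\Phi]\,\Ec_{\Vc}\,\Ec_{\Vc\Uc}\,\xi
=\bra{i}\,[L_{\Vc}(z)]\,\Ec_{\Vc\Uc}\,\xi
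=\prod_{\al\in\mu}\big(q^{2\la_{\Tc(\al)}}+zq^{-2c(\al)}\big)\,w_{\Tc}\,\xi.
\]
Also, $D_1\dots D_m$ multiplies $w_{\Tc}$ by $\prod_{\al}q^{-2\Tc(\al)+2}$.
Hence the matrix $\Ec_{\Uc}\,[\Phi]\,D_1\dots D_m\,\xi$ is diagonal on $W\Ec_{\Uc}$ in the
basis of Lemma~\ref{lem:basis}, and it vanishes on $W(1-\Ec_{\Uc})$. Its trace is
$\SSb_{\Uc}(z)\,\xi$, so
\[
\SSb_{\Uc}(z)\,\xi=\sum_{\sh(\Tc)=\mu}\ \prod_{\al\in\mu}
\big(q^{2\ell_{\Tc(\al)}}+z\,q^{-2(\Tc(\al)+c(\al)-1)}\big)\,\xi
=s_{\mu}(q^{2\ell_1},\dots,q^{2\ell_n}\,|\,a)\,\xi.
\]
Since $\xi$ generates $L_q(\la)$, Part~3 now follows from Part~1.
\end{proof}

\begin{remark}
Neither the irreducibility of $L_q(\la)$ nor the integrality of $\la$ was used.
The proof applies to any highest weight module, with arbitrary nonzero scalars in place of
the $q^{\la_r}$.
\end{remark}

\begin{remark}\label{rem:aff}
The matrices $X_k=L_{\ol k}\,Y_k$ and $\cR_k$ represent the affine Hecke algebra; cf.~\cite{or}.
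In these terms $\Phi=(X_1+z)\dots(X_m+z)\,(Y_1\dots Y_m)^{-1}$. So the commutation in
Proposition~\ref{prop:phi} is an instance of Bernstein's result that symmetric polynomials
in the $X_k$ are central in that algebra \cite{l}. The proof above does not depend on this.
\end{remark}

\end{document}
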